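\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}}
\newcommand{\fin}{\hfill$\bullet$\medskip}

\begin{document}

\begin{center}
{\Large\bf On the Classification of Baxterized Solutions\\[2pt]
of Reflection Equation for the BMW Algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract.} All baxterizations of the affine generator $y$ are found in
every representation of the affine Birman--Murakami--Wenzl algebra that
satisfies a nondegeneracy condition. Besides the rational solution of Isaev
and Ogievetsky there is exactly one more family. It occurs only if $y$ obeys
an equation of degree at most $8$, and this bound is attained. For $SO_q(8)$
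with a generic boundary module there are exactly six baxterizations, four of
which are new.

\section*{Introduction}

The reflection equation \cite{Cher} is the condition for a boundary to be
compatible with factorized scattering. Its solutions give commuting transfer
matrices of open chains \cite{Skl} and boundary $S$-matrices of
two-dimensional field theories \cite{GZ}. The baxterization problem asks which
solutions with a spectral parameter are functions of a given constant
solution $y$.

For cyclotomic Hecke algebras with invertible $y$ this problem was solved by
Kulish and Mudrov \cite{KM}. For the Birman--Murakami--Wenzl (BMW) algebra, an
example with quadratic $y$ was given in \cite{HO}. Isaev and Ogievetsky
\cite{IO} found that $(y-\xi x)/(y-\xi x^{-1})$ is a solution in the affine
BMW algebra for two values of $\xi$. They also found exceptional solutions in
cyclotomic quotients of degrees $2$ and $4$. Their rational solution was later
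used in the fusion procedure \cite{IMO} and for Bethe subalgebras \cite{IKT};
see the review \cite{Isa}. Regelskis and Vlaar \cite{RV} proposed to compare
the solutions of \cite{IO} with $K$-matrices of types $B$, $C$, $D$. To our
knowledge, no classification has been obtained in the BMW case.

Here we give such a classification (Proposition 4). It holds in all
representations that satisfy condition (N) below. This generality matters,
because a representation can have solutions that the abstract algebra does not
have. The element $y$ must be invertible, but it need not be diagonalizable,
and $q$ may be a root of unity. Every baxterization is either the rational
solution or a member of one explicit family, which we call the spinor family.
We also show that the lists of \cite{IO} are complete for the affine algebra
and for the admissible cyclotomic algebras (Proposition 5). Solutions that are
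not functions of $y$ are not considered.

The last Section treats $SO_q(2n)$ chains with a boundary degree of freedom.
There the spinor family gives new boundary conditions for $n=4$ and is empty
for $n>4$.

\section{Reduction of the reflection equation\\ for the BMW algebra}

Let $\lambda=q-q^{-1}\neq0$ and $\nu\notin\{0,\pm q^{\pm1}\}$. The reflection
equation involves only two strands. So we consider any $\C$-algebra generated
by invertible elements $\sigma,y$ and an element $\kappa$ such that
\begin{equation}\label{rel}
\begin{gathered}
\sigma-\sigma^{-1}=\lambda(1-\kappa),\qquad
\sigma\kappa=\kappa\sigma=\nu\kappa,\qquad
\kappa y^k\kappa=Q^{(k)}\kappa\quad(Q^{(k)}\in\C),\\
Z:=y\sigma y\sigma=\sigma y\sigma y,\qquad Z\kappa=\kappa .
\end{gathered}
\end{equation}
Further relations are allowed. The element $Z$ is central, and
$\lambda Q^{(0)}=\nu^{-1}+\lambda-\nu\ne0$. The relation $Z\kappa=c\kappa$ of
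\cite{IO}, with $c$ a nonzero number, takes this form after rescaling $y$.

Put $A=\C[y,y^{-1}]$. Except in Proposition 5(a), $y$ has a monic minimal
polynomial $p$ of degree $d\ge2$. We assume throughout that
\begin{equation}\tag{N}
\text{the elements } y^i\kappa y^j\ (0\le i,j<d)\text{ are linearly independent.}
\end{equation}
This holds in each of the following situations:
\begin{itemize}
\item in the cyclotomic BMW algebras with admissible parameters \cite{WY};
\item for $y=L\otimes I$, where $L$ is any invertible numerical solution of the
constant reflection equation and $\kappa$ is a rank one operator built from
nondegenerate bilinear forms, as for $SO_q(N)$ and $Sp_q(N)$;
\item whenever $\det(Q^{(i+j)})_{0\le i,j<d}\neq0$ (multiply a linear relation
by $\kappa y^k$ on the left and by $y^l\kappa$ on the right).
\end{itemize}

Choose $a\in\{q,-q^{-1}\}$ and set
$$
b=-a^{-1},\qquad t=-\frac a\nu=\frac1{b\nu},\qquad
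\alpha(x)=\frac{\lambda x}{1-x},\qquad \hat x=x+x^{-1}.
$$
Then $a+b=\lambda$, $b^2-1=\lambda b$ and $t\ne\pm1$. The baxterized element
used in \cite{IO}, divided by $1-x$, is
$R(x)=\sigma+\alpha(x)-\alpha(x/t)\kappa$. The reflection equation reads
\begin{equation}\label{RE}
R(x/z)\,F(x)\,R(xz)\,F(z)=F(z)\,R(xz)\,F(x)\,R(x/z).
\end{equation}
A {\it baxterization} of $y$ is a solution $F\in A\otimes\C(x)$ whose leading
Laurent coefficient at $x=0$ is proportional to $y$. We count baxterizations up
to factors from $\C(x)$. A {\it scalar} is a multiple of $1$, possibly
depending on spectral parameters, and $\equiv$ means equality modulo scalars.

We shall use the identities
\begin{gather}
\alpha(x^{-1})=-\lambda-\alpha(x)=-\frac{\alpha(x)}x,\qquad
\alpha(x)\alpha(z)=\alpha(xz)\bigl(\lambda+\alpha(x)+\alpha(z)\bigr),\label{al}\\
\nu+\alpha(x)-\alpha(x/t)Q^{(0)}=(\alpha(x)+a)\,\frac{1-tx}{x-t}.\label{ev}
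\end{gather}
To check (\ref{ev}), compare the values at $0$ and the residues at $1$ and $t$.

Define linear maps $\omega:A\to\C$ and $T:A\to A$ by
$$
\kappa\phi\kappa=\omega(\phi)\kappa,\qquad
\sigma\phi\kappa=(T\phi)\kappa,\qquad \kappa\phi\sigma=\kappa\,(T\phi).
$$
The map $T$ exists because, by $y\sigma y=Z\sigma^{-1}$, both of its defining
formulas lead to the recursion
\begin{equation}\label{rec}
T1=\nu,\qquad y\,T(y\phi)=T\phi-\lambda\phi+\lambda\omega(\phi).
\end{equation}
In particular,
\begin{equation}\label{Ty}
Ty=\nu^{-1}y^{-1},\quad Ty^{-1}\equiv\nu y+\lambda y^{-1},\quad
\omega(T\phi)=\nu\omega(\phi),\quad Q^{(-1)}=\nu^2Q^{(1)}.
\end{equation}

Let $e_r=(y-r)^{-1}$ and $p_r=p(r)e_r$. The element
$p_r=(p(r)-p(y))/(y-r)$ is a polynomial in $r$ and $y$, so it is defined for
all $r\in\C$. The coefficients of $y^{d-1}$ and $y^{d-2}$ show that $p_r$ and
$p_{r'}$ are independent for $r\neq r'$. The next statement is a form of the
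known admissibility conditions \cite{WY,Good,SW}. We prove it in the form
needed below.

\head{Proposition 1.} {\it We have
\begin{equation}\label{Tp}
Tp_r=-\frac{\nu p(r)}r+\frac{\lambda p_r-\pi(r)\,r^{d-2}p_{1/r}}{1-r^2},
\end{equation}
where
\begin{equation}\label{pi}
\pi(r)=\nu p(0)+\frac{1-(-1)^d}2\,\lambda r-\frac{r^2}{\nu p(0)} .
\end{equation}
Moreover, $\nu p(0)\in\{a,b\}$ for even $d$, and $\nu p(0)=\pm1$ for odd $d$.}

\head{Proof.} Since $ye_r=1+re_r$, eq.~(\ref{rec}) gives
$(1-ry)Te_r=\nu y+\lambda e_r-\lambda\omega(e_r)$. Partial fractions in $y$
yield (\ref{Tp}) with
$$
\pi(r)=\frac{(1-r^2)p(r)}{r^dp(1/r)}
\Bigl(\nu+\frac{\lambda r^2}{1-r^2}-\lambda r\,\omega(e_r)\Bigr).
$$
By (\ref{Tp}), $\pi(r)\,r^{d-1}p_{1/r}$ is polynomial in $r$. The $A$-valued
polynomial $r^{d-1}p_{1/r}$ has no zeros, so $\pi$ is a polynomial. The last
display gives $\pi(0)=\nu p(0)$ and $\pi(r)\sim-r^2/(\nu p(0))$ at infinity.
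Since (\ref{Tp}) has no poles at $r=\pm1$, we have
$\pi(\pm1)=(\pm1)^d\lambda$. The difference of these two equalities gives
(\ref{pi}), and their sum gives the condition on $p(0)$. \fin

We write elements of $A\otimes A$ as functions $H(u,v)=\sum h_{ij}u^iv^j$ and
put $H\circ X=\sum h_{ij}\,y^iXy^j$. Condition (N) says that $H\circ\kappa=0$
implies $H=0$. Let $D\phi=(\phi(u)-\phi(v))/(u-v)$, computed from any Laurent
polynomial representing $\phi\in A$. The product of $D\phi$ with an
antisymmetric $H$ does not depend on the representative, because $H$ is
divisible by $u-v$.

For $F\in A\otimes\C(x)$ write $f=F(x)$, $g=F(z)$, and define
\begin{gather*}
P(\phi)=\phi(u)g(v)-g(u)\phi(v),\qquad S(\phi)=\phi(v)g(v)-\phi(u)g(u),\\
J(\phi)=\lambda\,Dg\,\bigl(v\phi(u)-u\phi(v)\bigr),\qquad
{\cal E}_x=J+\alpha(xz)S+\alpha(x/z)P,\\
M_x=f(u)-f(v),\qquad N_x=(xu+v/x)f(u)-(xv+u/x)f(v).
\end{gather*}
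Put $E(x,z)={\cal E}_x(f)$. Collecting terms, we find
\begin{equation}\label{E1}
\frac{u-v}\lambda\,E(x,z)=\frac{v-xzu}{1-xz}f(u)g(u)
+\frac{xu-zv}{z-x}f(u)g(v)+(u\leftrightarrow v),
\end{equation}
and hence
\begin{equation}\label{E2}
E(x,z)=\lambda\,\frac{Dg\,N_x-Df\,N_z}{\hat x-\hat z}=E(z,x).
\end{equation}
In the Hecke quotient $\kappa=0$, eq.~(\ref{RE}) becomes $E\circ\sigma=0$.
This is the reduction of \cite{KM}, which we now extend. Put
$$
\alpha_0=\alpha(x^2/t),\qquad
f^\sharp=Tf+\alpha_0f-\alpha(x^2/t^2)\,\omega(f),
$$
so that $R(x^2/t)f\kappa=f^\sharp\kappa$.

\head{Proposition 2.} {\it Let the leading coefficient of $F$ at $x=0$ be
proportional to $y$. Then $F$ is a baxterization if and only if there is a
scalar $\rho(x)$ such that
\begin{align}
f^\sharp&=\rho(x)\,F(t/x),\label{C1}\\
E(x,z)\circ(\sigma+a\kappa)&=0,\label{C2}\\
\rho(x)\,E(t/x,z)&=(\alpha_0+a)\,E(x,z).\label{C3}
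\end{align}
In this case $F(x)F(x^{-1})$ is a nonzero scalar, and
\begin{equation}\label{res}
(uv-b^2)\,E(x,z)=0 .
\end{equation}}

\head{Proof.} The element $y_2=\sigma y\sigma$ commutes with $A$, and
$\sigma y_2=y\sigma+\lambda(1-\kappa)y_2$. Hence, for $\phi\in A$,
$$
\sigma\phi\sigma y=\sigma y_2\phi\sigma^{-1}
=y\sigma\phi(\sigma-\lambda+\lambda\kappa)+\lambda(1-\kappa)\phi\sigma y .
$$
This means that
$$
[\sigma\phi\sigma,y]=\lambda\bigl(v\phi(u)-u\phi(v)\bigr)\circ\sigma
+\lambda\bigl(u\,T\phi(u)-v\,T\phi(v)\bigr)\circ\kappa .
$$
Since $[X,g]=Dg\circ[X,y]$ for every $X$, we obtain
\begin{equation}\label{com}
[\sigma f\sigma,g]=J(f)\circ\sigma+(J-\lambda P-\lambda S)(Tf)\circ\kappa .
\end{equation}
Let $\alpha_1,\alpha_2,\beta_1,\beta_2$ be the values of $\alpha$ at $x/z$,
$xz$, $x/(tz)$, $xz/t$. The difference of the two sides of (\ref{RE}) is
\begin{equation}\label{De}
\begin{split}
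\Delta={}&[\sigma f\sigma,g]+(\alpha_2S+\alpha_1P)(f)\circ\sigma
-(\beta_2P+\beta_1S)(Tf)\circ\kappa\\
&-(\alpha_1\beta_2P+\alpha_2\beta_1S)(f)\circ\kappa
+\beta_1\beta_2\,\omega(f)P(1)\circ\kappa .
\end{split}
\end{equation}
From (\ref{al}) and $J(1)=\lambda P(1)=\lambda S(1)$ we get
\begin{gather*}
{\cal E}_{t/x}=J-(\lambda+\beta_2)P-(\lambda+\beta_1)S,\qquad
\alpha_0({\cal E}_{t/x}-{\cal E}_x)=-\alpha_1\beta_2P-\alpha_2\beta_1S,\\
\alpha(x^2/t^2)\,{\cal E}_{t/x}(1)=-\beta_1\beta_2P(1).
\end{gather*}
Substituting these and (\ref{com}) into (\ref{De}) gives
\begin{equation}\label{key}
\Delta=E(x,z)\circ(\sigma-\alpha_0\kappa)+{\cal E}_{t/x}(f^\sharp)\circ\kappa .
\end{equation}
So (\ref{C1})--(\ref{C3}) imply $\Delta=0$.

Conversely, let $\Delta=0$. The residue of (\ref{key}) at $z=t/x$ gives
$P(f^\sharp)=0$ for $g=F(t/x)$. This is (\ref{C1}).

The residue at $z=1/x$ shows that $F(x)F(x^{-1})$ commutes with
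$X=\sigma-\alpha_0\kappa$. As $(X-a)(X-b)$ is a nonzero multiple of $\kappa$,
it commutes with $\kappa$, and so it is a scalar by (N). It is nonzero because
$y$ is invertible.

Now normalize $F=y+xF_1+O(x^2)$. We have $Ty=\nu^{-1}y^{-1}$ and
$$
zS(y)+z^{-1}P(y)=uv\bigl(zP(y^{-1})+z^{-1}S(y^{-1})\bigr)=-N_z .
$$
The coefficient of $x$ in (\ref{De}) therefore gives
$$
\lambda N_z\circ(\sigma-b\,y^{-1}\kappa y^{-1})=Dg\circ[\sigma F_1\sigma,y].
$$
Apply $Df\circ$ to both sides. The right side becomes symmetric in $x$ and
$z$, so (\ref{E2}) implies
$$
E\circ\sigma=b\,(uv)^{-1}E\circ\kappa .
$$
In particular $Z(E\circ\sigma)=E\circ\sigma$. For any antisymmetric $H$ we have
$H\circ1=0$, and $y\sigma y=Z\sigma^{-1}$ yields
\begin{equation}\label{Z}
uvH\circ\sigma=Z\,(H\circ\sigma)+\lambda H\circ\kappa .
\end{equation}
For $H=E$ this gives $bE=b(uv)^{-1}E+\lambda E$, by (N). Since
$b-\lambda=b^{-1}$, we obtain (\ref{res}) and then (\ref{C2}). Finally,
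(\ref{C3}) follows from (\ref{key}). \fin

\head{Remark 1.} Eq.~(\ref{C1}) is an algebraic version of the boundary
crossing relation of \cite{GZ}. When $F$ is multiplied by a scalar $m(x)$, the
function $\rho$ is multiplied by $m(x)/m(t/x)$.

\section{Classification of solutions for the BMW algebra}

We begin with the element introduced in \cite{IO},
\begin{equation}\label{rat}
F_\xi(x)=\frac{y-\xi x}{y-\xi x^{-1}},\qquad\xi\neq0 .
\end{equation}
It satisfies $xyf=\xi f+xy-\xi x^2$, whence
\begin{equation}\label{NM}
N_x=(\xi+uv/\xi)\,M_x,\qquad E=0 .
\end{equation}
The first half of the next statement is Proposition 2 of \cite{IO}. Our
criterion gives it a short proof.

\head{Proposition 3.} {\it If $\xi^2=t$, then $F_\xi$ solves (\ref{RE}).
Conversely, if $F_\xi$ solves (\ref{RE}), then either $\xi^2=t$, or $d=2$ and
$\nu p(0)=b$.}

\head{Proof.} Let $\xi^2=t$ and $r=\xi/x$. By (\ref{NM}) we need only check
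(\ref{C1}). Eq.~(\ref{rec}) gives
$$
(1-ry)\,Tf=\nu^{-1}-\nu x^2ry+\lambda f-\lambda\omega(f).
$$
This represents $f^\sharp$ by a rational function of $y$. Its pole at $y=r$
cancels, because $\lambda/(1-r^2)=-\alpha_0$. At most a simple pole at $y=1/r$
remains. With $\beta=\alpha(x^2/t^2)$, its values at $y=\infty$ and $y=0$ are
$$
\nu x^2+\alpha_0-\beta\,\omega(f),\qquad
\nu^{-1}+(\lambda+\alpha_0)x^2-(\lambda+\beta)\,\omega(f).
$$
By (\ref{al}) and $\nu^{-1}=t^2\nu+\lambda t$, the second value is $t^2/x^2$
times the first. These properties characterize the multiples of $F_\xi(t/x)$.

For the converse, normalize $F_\xi$ as $y+xF_1+\dots$, where
$F_1=y^2/\xi-\xi$. The residue of (\ref{RE}) at $x=tz$ is
$$
\kappa F(tz)R(tz^2)F(z)=F(z)R(tz^2)F(tz)\kappa .
$$
Its coefficient of $z$ says that $\kappa$ commutes with
$$
t\,y\,TF_1+F_1\,Ty\equiv(t/\xi-\xi)\,(\nu^{-1}y^{-1}-ay).
$$
By (N) this element is a scalar. If $\xi^2\ne t$, then $d=2$ and
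$p(0)=b/\nu$. \fin

To describe the remaining solutions, put $\bar y=b^2y^{-1}$ and $s=y+\bar y$.
For numbers $\zeta_+,\zeta_-,\gamma$ define
\begin{gather}
\mu=\frac{\zeta_-p(-b)-\zeta_+p(b)}{2b},\qquad
w=\zeta_+p_b+\zeta_-p_{-b}-\mu,\label{w}\\
E_0=Dw\,\bigl(\mu(u-v)+vw(u)-uw(v)\bigr)-(u-v)\bigl(\gamma+s(u)+s(v)\bigr).
\label{E0}
\end{gather}
The following is our main result.

\head{Proposition 4.} {\it Up to scalar factors, the baxterizations of $y$ are
exactly the elements $F_\xi$ with $\xi^2=t$ and the elements
\begin{equation}\label{spin}
F(x)=\frac yx-x\bar y+w+\frac{\mu(x+x^{-1})+\gamma}{x-x^{-1}}
\end{equation}
whose parameters $\zeta_\pm,\gamma$ satisfy
\begin{align}
&\zeta_+\pi(b)=\zeta_-\pi(-b)=0,\label{S1}\\
&w^2+s^2+\gamma s\in\C,\label{S2}\\
&(Z-1)\,(E_0\circ\sigma)=0 .\label{S3}
\end{align}
Condition (\ref{S2}) can hold only for $d\le8$. It implies $(uv-b^2)E_0=0$. In
particular, (\ref{S3}) can be omitted if $Z=1$, or if no two roots of $p$,
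equal or not, have product $b^2$.}

\head{Proof.} Call a baxterization {\it reduced} if
\begin{equation}\label{red}
F=y/x+w+\eta x\,y^{-1}+\delta(x),\qquad\rho=\alpha_0+a,
\end{equation}
for some $w\in A$, $\eta\in\C$ and some scalar $\delta$, and if
$\varepsilon(x)=(x-x^{-1})\delta(x)$ is a Laurent polynomial. We first show
that every baxterization is proportional to a reduced one or to $F_\xi$ with
$\xi^2=t$. Then we determine the reduced ones.

We use the following observation.

\smallskip\noindent
$(*)$ {\it Let $\chi(x)$ be $x$ or $\hat x$, let $k$ be a nonconstant rational
function, and put $H(x,z)=(k(x)-k(z))/(\chi(x)-\chi(z))$. If
$H(t/x,z)/H(x,z)$ does not depend on $z$, then $k$ is a fractional linear
function of $\chi$.}

\smallskip\noindent
Indeed, fix a generic $x$. Then $\chi(t/x)\ne\chi(x)$, as $t\ne1$, and
$$
\frac{k(t/x)-k(z)}{k(x)-k(z)}
={\rm const}\cdot\frac{\chi(t/x)-\chi(z)}{\chi(x)-\chi(z)}
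$$
with a nonzero constant. The right side depends on $z$, so this equation can
be solved for $k(z)$.

\case{Case $d\ge3$.}
Let $\Phi(x)$ and $\Psi(x)$ be the images of $F(x)$ and $xyF(x)$ in the
quotient vector space $\bar A=A/\langle1,y\rangle$. The image of $y^2$ is
nonzero, so $\Psi\ne0$.

\smallskip\noindent
{\bf (1)} Suppose that $d\ge4$ and $\Psi=x\,r(x)\Phi$ for some $r\in\C(x)$.
Normalize $F(0)=y$. At $x=0$ we have $\Phi=0$ and $\Psi/x\neq0$, so $r$ has a
pole there. Thus $F=\ell_x(y)/(y-r(x))$, where $\ell_x$ is a polynomial of
degree at most one.

Since $F(x)F(x^{-1})$ is a nonzero scalar, $\ell_x\ell_{1/x}$ is proportional
to $(y-r(x))(y-r(1/x))$. As $F$ is not a scalar, we may take
$$
F=\frac{y-r(1/x)}{y-r(x)}=1+\bigl(r(x)-r(1/x)\bigr)e_{r(x)} .
$$
The condition on the leading coefficient forces $r(\infty)=0$. So $1/r(x)$ and
$r(t/x)$ vanish at $x=0$, and both differ from $r(x)$. For $d\ge4$, the
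element $1$ and any three distinct elements $e_r$ are independent. We may
therefore compare the coefficients of $e_{r(x)}$ in (\ref{C1}). By (\ref{Tp})
this gives $\lambda/(1-r^2)+\alpha_0=0$, that is, $r^2=t/x^2$. Hence $F=F_\xi$
with $\xi^2=t$.

\smallskip\noindent
{\bf (2)} Otherwise $d=3$, or $\Phi=0$, or $\Phi,\Psi$ are independent over
$\C(x)$. Rescale $F$ so that $\Phi$ and $\Psi$ are polynomials without a common
zero. Let $n$ be the larger of their degrees.

For a generic linear form $\ell$ on $\bar A$, the polynomials
$\varphi=\ell(\Phi)$ and $\psi=\ell(\Psi)$ are coprime. This is clear for
$d=3$. If $\Phi=0$, then $\Psi$ is a constant multiple of $y^2$, and it is clear
again. If $\Phi,\Psi$ are independent, the forms vanishing on $\Phi(x_0)$ and
$\Psi(x_0)$ make up a subspace of codimension $2$, except for finitely many
$x_0$, where the codimension is $1$. A generic form lies in none of these
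subspaces. Thus $\varphi/\psi$ has degree $n$. By (\ref{E1}),
\begin{equation}\label{bez}
(\ell\otimes\ell)\bigl((u-v)E\bigr)
=2\lambda\,\frac{\psi(x)\varphi(z)-\varphi(x)\psi(z)}{z-x}.
\end{equation}
Now (\ref{C3}) and $(*)$ show that $n\le1$.

So $F\equiv k(x)y+w+xw'$ with $w,w'\in A$, and the image of
$xk(x)y^2+xyw+x^2yw'$ in $\bar A$ is a polynomial of degree at most one. Hence
$xk(x)$ is a polynomial of degree at most two. After changing $w$ and $w'$ by
multiples of $y$, we have $k=k_0/x$ and $yw'\in\langle1,y\rangle$. If $k_0=0$,
the condition on the leading coefficient gives $w\in\langle1,y\rangle$, so that
$\Phi(0)=\Psi(0)=0$, which is excluded. We may thus take $k_0=1$, and $F$ has
the form given in (\ref{red}).

If $n=1$, then (\ref{bez}) is a nonzero constant, and (\ref{C3}) gives
$\rho=\alpha_0+a$.

If $n=0$, then $\eta=0$ and $yw\in\langle1,y\rangle$. After multiplication by
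$x$ we have $F\equiv y-\theta xy^{-1}$ with $\theta\in\C$. By (\ref{Ty}), the
coefficients of $y$ and $y^{-1}$ in (\ref{C1}) give
\begin{equation}\label{theta}
\rho=\alpha_0-\theta\nu x,\qquad\theta^2\nu^2t=1 .
\end{equation}
In the variable $X=\theta\nu x$, the map $x\mapsto t/x$ is $X\mapsto1/X$, and
$\rho=X(X+a)(X+b)/(1-X^2)$. Multiply $F$ by $\theta\nu(X^{-1}+b)$. By Remark 1,
$\rho$ becomes $(a+bX^2)/(1-X^2)=\alpha_0+a$. So (\ref{red}) holds again.

It remains to show that $\varepsilon$ has no pole at a point $x_0\ne0$. Both
$Df$ and $N_x-(u-v)\varepsilon(x)$ are Laurent polynomials in $x$. By
(\ref{E2}), at such a pole the leading coefficient of $E$ would be a nonzero
multiple of $M_z/(\hat x_0-\hat z)$. By (\ref{C3}) and the symmetry of $E$,
this function is invariant under $z\mapsto t/z$. Comparing $z=0$ with
$z=\infty$ gives $y\equiv\eta y^{-1}$, which is impossible for $d\ge3$. So $F$
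is reduced.

\case{Case $d=2$.}
Write $p(y)=y^2-c_1y+c_0$ and normalize $F=y+\delta(x)$, so that $\delta(0)=0$.
Then $N_x=k(x)(u-v)$, where $k=(x-x^{-1})\delta+c_1x$ is regular at $0$. We have
$$
E=\lambda(u-v)\frac{k(x)-k(z)}{\hat x-\hat z},\qquad
\rho=\alpha_0-\frac1{\nu c_0},\qquad (uv-c_0)(u-v)=0 .
$$
By (\ref{res}), $k$ is constant unless $c_0=b^2$. By Proposition 1 there are
three possibilities.

\smallskip\noindent
{\bf (1)} $\nu c_0=b$. Then $\rho=\alpha_0+a$. Also $c_0\ne b^2$, since
$t\neq1$, so $k$ is constant. The element $(x^{-1}+x/t)F$ is reduced.

\smallskip\noindent
{\bf (2)} $\nu c_0=a\ne b$ and $k$ is constant. By (\ref{NM}), $F$ is
proportional to $F_\xi$ with $\xi+c_0/\xi=k$. Proposition 3 gives $\xi^2=t$.

\smallskip\noindent
{\bf (3)} $\nu c_0=a\neq b$ and $k$ is not constant. Then $t=-c_0=-b^2$,
$\rho=\alpha_0+b$, and
$$
\frac{\alpha_0+a}{\rho}=\frac{at+bx^2}{bt+ax^2}=\frac{\hat x}{t/x+x/t}.
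$$
By (\ref{C3}) and $(*)$, $k=k_0+k_1/(\hat x-k_2)$. Substituting this into
(\ref{C3}) gives $k_2=0$. So $\hat xF$ is reduced.

\case{The reduced solutions.}
Let $F$ be reduced. By (\ref{Ty}) and (\ref{al}),
$$
f^\sharp-(\alpha_0+a)F(t/x)\equiv
\nu(\eta+b^2)\,xy+(\nu^{-1}-a\eta t)\,x^{-1}y^{-1}+(T-a)w .
$$
So (\ref{C1}) holds modulo scalars if and only if $\eta=-b^2$ and
$(T-a)w\in\C$.

The leading coefficient of $F$ at $0$ is proportional to $y$. Since
$F(x)F(x^{-1})$ is a scalar, the one at $\infty$ is proportional to $y^{-1}$.
Hence $\delta$ is regular at $0$ and at $\infty$. After absorbing a constant
into $w$, the element $F$ has the form (\ref{spin}) with some $w\in A$ and
$\mu,\gamma\in\C$. It remains to decide when an arbitrary element of this form
satisfies the conditions of Proposition 2 with $\rho=\alpha_0+a$.

First,
$$
F(x)F(x^{-1})\equiv\hat x\,U_1+U_2,\qquad
U_1=w(y-\bar y)+\mu s,\quad U_2=w^2+s^2+\gamma s .
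$$
So $U_1$ and $U_2$ must be numbers, say $k_1$ and $k_2$. The second condition
is (\ref{S2}). The first reads
$$
(y^2-b^2)(w+\mu)=k_1y-2\mu b^2 .
$$
If $(y^2-b^2)\phi\in\langle1,y\rangle$ and $\deg\phi<d$, then $\phi$ is the
quotient of a polynomial $(h_1y+h_0)p(y)$ on division by $y^2-b^2$. These
$\phi$ therefore form a space of dimension at most two, and $p_b,p_{-b}$ are a
basis of it. Since $(y\mp b)p_{\pm b}=p(\pm b)$, the condition $U_1\in\C$ is
equivalent to (\ref{w}), and then $k_1=\zeta_+p(b)+\zeta_-p(-b)$.

Eliminating $w$ by means of $(y-\bar y)^2=s^2-4b^2$, we get $\Pi(s)=0$, where
\begin{equation}\label{Pi}
\Pi(X)=(k_1-\mu X)^2+(X^2-4b^2)(X^2+\gamma X-k_2).
\end{equation}
As $y^4\Pi(s)$ is a monic polynomial of degree $8$ in $y$, we have $d\le8$.

Next, let $(T-a)w=k\in\C$. Since $\omega(1)\neq0$, eq.~(\ref{C1}) holds if and
only if $\omega$ takes the same value on its two sides. By (\ref{ev}), this
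means that
$$
(x-x^{-1})\,\omega(f)=(x-x^{-1})\bigl(Q^{(1)}(x^{-1}-xt^{-2})+\omega(w)\bigr)
+Q^{(0)}(\mu\hat x+\gamma)
$$
is invariant under $x\mapsto t/x$. That is,
$(1+t)\omega(w)=(1-t)\mu Q^{(0)}$. Since $kQ^{(0)}=\nu(1+t)\omega(w)$,
eq.~(\ref{C1}) is equivalent to $(T-a)w=(\nu+a)\mu$. On the other hand,
(\ref{Tp}), (\ref{w}) and $\lambda/(1-b^2)=a$ give
$$
(T-a)w=(\nu+a)\mu-\frac1{1-b^2}\sum_\pm\zeta_\pm\,\pi(\pm b)\,
(\pm b)^{d-2}\,p_{\pm1/b} .
$$
The elements $p_{\pm1/b}$ are independent, so (\ref{C1}) is equivalent to
(\ref{S1}).

Finally, we compute $E$ when $U_1,U_2\in\C$. We have
\begin{align*}
N_x={}&x\bigl(\mu(u-v)+uw(u)-vw(v)\bigr)+(u-v)\bigl(\gamma+s(u)+s(v)\bigr)\\
&+x^{-1}\bigl(\mu(u-v)+vw(u)-uw(v)\bigr).
\end{align*}
So the numerator in (\ref{E2}) is a combination of $x^{-1},1,x$. It vanishes at
$x=z$. It also vanishes at $x=1/z$, because $S(f)=0$ there and $E$ has no pole.
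Hence $E$ does not depend on $x$, and by symmetry it does not depend on $z$.
Letting $x\to0$ and taking the constant term in $z$, we find $E=\lambda E_0$.
In particular (\ref{C3}) holds.

From (\ref{E0}) and $(u-v)(1-b^2/(uv))=s(u)-s(v)$ we get
$$
\Bigl(1-\frac{b^2}{uv}\Bigr)E_0
=Dw\,\bigl(U_1(u)-U_1(v)\bigr)-\bigl(U_2(u)-U_2(v)\bigr)=0 .
$$
Then (\ref{Z}) gives
$(Z-1)(E_0\circ\sigma)=\lambda b\,E_0\circ(\sigma+a\kappa)$, so (\ref{C2}) is
equivalent to (\ref{S3}). If no two roots of $p$ have product $b^2$, then
$uv-b^2$ is invertible in $A\otimes A$, and $E_0=0$. \fin

\head{Remark 2.} We call (\ref{spin}) the spinor family for the following
reason. Suppose that the roots of $p$ are simple and lie among the eight
numbers $b\prod_{k=1}^4h_k^{\epsilon_k}$, where $\epsilon_k=\pm1$ and
$\prod\epsilon_k=1$. These sign patterns are the half-spin weights of $D_4$.
Let $x(1-x^2)F(x)$ have the corresponding eigenvalues
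$$
b\prod_{k=1}^4\bigl(h_k^{\epsilon_k}-x\,h_k^{-\epsilon_k}\bigr).
$$
This quartic has extreme coefficients $y$ and $\bar y$ and is a scalar at
$x=\pm1$. So $F$ has the form (\ref{spin}). The product $F(x)F(x^{-1})$ is a
scalar, so (\ref{w}) and (\ref{S2}) hold.

\medskip
We now turn to the abstract algebras. In the affine algebra the elements
$y^i\kappa y^j$ $(i,j\in\mathbb Z)$ are independent \cite{GH}. There we allow
formal series $F\in A[[x]]$, and we read (\ref{RE}) after multiplication by
$(z-x)(tz-x)$.

\head{Proposition 5.} {\it (a) Let the elements $y^i\kappa y^j$
$(i,j\in\mathbb Z)$ be independent. Then every solution $F\in A[[x]]$ with
$F(0)=y$ is proportional to $F_\xi$ with $\xi^2=t$.

(b) In a cyclotomic BMW algebra with admissible parameters, let
$F\in A\otimes\C(x)$ be a non-scalar solution that is not proportional to
$F_\xi$ with $\xi^2=t$. Then $\nu p(0)=b$, $d\in\{2,4\}$, and $F$ is
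proportional to one of the exceptional solutions of \cite{IO}.}

\head{Proof.} (a) The proof of (\ref{res}) used only the coefficient of $x$ in
(\ref{De}), so it remains valid. Now $A\otimes A$ is a domain, and hence $E=0$.
Write $F=y+xF_1+x^2F_2+\dots$ and put $z=0$ in the numerator of (\ref{E2}).
This gives $N_x=uv\,D(F_1/y)\,M_x$. The coefficient of $x$ here is
\begin{equation}\label{aff}
u+v+uv\,D(F_2/y)=uv\,D(F_1/y)\,DF_1 .
\end{equation}
Suppose that the highest exponent of $y$ in $F_1$ is $n\ge3$, or that the
lowest is $n\le-1$. The components of degree $2n-1$ in (\ref{aff}) make
$D(y^{n-1})D(y^n)$ proportional to $D(y^{2n-2})$. Then $D(y^n)$ is proportional
to $u^{n-1}+v^{n-1}$, which is false.

So $F_1=k_2y^2+k_1y+k_0$, and a scalar factor removes $k_1$. The components of
degree one in (\ref{aff}) give $k_0k_2=-1$. Thus $F$ satisfies (\ref{NM}) with
$\xi=-k_0$. That equation determines $f(u)/f(v)$, so $F$ is proportional to
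$F_\xi$. The second half of the proof of Proposition 3 gives $\xi^2=t$.

(b) The algebra $A$ embeds in the cyclotomic Hecke quotient $\kappa=0$. By the
classification in \cite{KM}, written in the notation of \cite{IO}, a non-scalar
solution there is proportional to some $F_\xi$, or else $d=4$ and it is
proportional to $y-\theta xy^{-1}+\delta(x)$. Here $\theta^2=p(0)$, and
$\delta$ is determined by $p$ and $\theta$. In the first case Proposition 3
gives $d=2$ and $\nu p(0)=b$. In the second case (\ref{theta}) gives
$\nu p(0)=b$. These are the cases (1a) and (2) of \cite[Section 2]{IO}. \fin

\section{Applications to $SO_q(2n)$ chain models}

Let $q$ not be a root of unity, and let $V$ be the vector representation of
$U_q(so_{2n})$, $n\ge2$. Then $\nu=q^{1-2n}$. Take $b=q$, so that $t=q^{2n-2}$
and $R(x)$ is the $R$-matrix of type $D_n^{(1)}$.

Let $W_\Lambda$ be a finite dimensional irreducible module with highest weight
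$\Lambda$. Put $l=\Lambda+\varrho$, where $\varrho$ is the half-sum of the
positive roots. We call $W_\Lambda$ generic if all the weights
$\Lambda\pm\epsilon_i$ are dominant and $l_n\ne0$. On
$W_\Lambda\otimes V\otimes V$ put
$$
\sigma=\check R_{VV},\qquad y=\nu^{-1}\check R_{VW}\check R_{WV}.
$$
We use the following standard facts, for which see \cite{OR}.
\begin{itemize}
\item These operators satisfy (\ref{rel}), and $Z=1$ on the
$W_\Lambda$-isotypic component.
\item $W_\Lambda\otimes V=\bigoplus_{i,\pm} W_{\Lambda\pm\epsilon_i}$, and $y$
acts on $W_{\Lambda\pm\epsilon_i}$ as $q^{1\pm2l_i}$.
\item The value of $\omega$ on the projector onto $W_{\Lambda\pm\epsilon_i}$ is
$\dim_qW_{\Lambda\pm\epsilon_i}/\dim_qW_\Lambda\neq0$.
\end{itemize}
Put $s_i=q(q^{2l_i}+q^{-2l_i})$.

\head{Proposition 6.} {\it Let $W_\Lambda$ be generic. The solutions
(\ref{spin}) are obtained as follows. Choose a monic quartic
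$\Pi(X)=X^4+\gamma X^3+\dots$ that vanishes at $s_1,\dots,s_n$, choose numbers
$m_\pm$ with $4m_\pm^2=\Pi(\pm2q)$, and put
\begin{equation}\label{so}
\mu=\frac{m_--m_+}{2q},\qquad w=\frac{m_+}{y-q}+\frac{m_-}{y+q}-\mu .
\end{equation}
For $n\ge5$ there are exactly two baxterizations, $F_\xi$ with
$\xi=\pm q^{n-1}$. For $n=4$ there are exactly six: these two, and the four
solutions (\ref{spin}) with
$$
\gamma=-\sum_{i=1}^4s_i,\quad
m_+=\pm\frac{q^2}2\prod_{i=1}^4(q^{l_i}-q^{-l_i}),\quad
m_-=\pm\frac{q^2}2\prod_{i=1}^4(q^{l_i}+q^{-l_i}),
$$
where the two signs are independent.}

\head{Proof.} We have $l_1>\dots>l_{n-1}>|l_n|>0$. So the $2n$ eigenvalues of
$y$ are distinct and differ from $\pm q$, and the $s_i$ are distinct. Since
$\omega$ is nonzero on every spectral projector,
$\det(Q^{(i+j)})\ne0$ and (N) holds. Also $\nu p(0)=q=b$, so $\pi(\pm b)=0$ and
(\ref{S1}) holds for all $\zeta_\pm$. With $m_\pm=\zeta_\pm p(\pm q)$,
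eq.~(\ref{w}) becomes (\ref{so}), and $k_1=m_++m_-$.

If (\ref{S2}) holds, the polynomial (\ref{Pi}) has the stated properties.
Conversely, let $\Pi$ and $m_\pm$ be given. Then $\Pi(X)-(k_1-\mu X)^2$
vanishes at $X=\pm2q$, so $\Pi$ has the form (\ref{Pi}). Dividing $\Pi(s)=0$ by
the invertible element $s^2-4q^2$ gives (\ref{S2}).

Condition (\ref{S3}) is then automatic. Indeed, $(uv-q^2)E_0=0$ shows that
$E_0\circ\sigma$ is a sum of intertwiners
$W_{\Lambda\mp\epsilon_i}\otimes V\to W_{\Lambda\pm\epsilon_i}\otimes V$. The
only common constituent of these two modules is $W_\Lambda$, and $Z=1$ on it.

There is no suitable $\Pi$ for $n\ge5$, and there is exactly one for $n=4$. For
$n\ge4$ the elements $1,e_{\xi/x},e_{-\xi/x}$ are independent, so the two
solutions $F_{\pm\xi}$ are not proportional. For $n=4$ the elements
$1,y,y^{-1},e_q,e_{-q}$ are independent and $m_\pm\neq0$, so the four spinor
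solutions are pairwise non-proportional. Each of them takes values in a space
$\langle1,y,y^{-1},w\rangle$ of dimension four, whereas $1$ and the values of
$F_\xi$ span all of $A$. So the six solutions are distinct. \fin

Thus the bound $d\le8$ in Proposition 4 is attained. By Proposition 5(b), the
four spinor solutions for $n=4$ do not come from solutions in
$A\otimes\C(x)$ for the abstract cyclotomic algebra.

\head{Remark 3.} For $n=2$ and $n=3$, Proposition 6 gives families with two
free parameters and one free parameter, respectively. Such families are to be
expected from $so_4\cong sl_2\oplus sl_2$ and $so_6\cong sl_4$; low rank
isomorphisms of this kind are studied in the rational case in \cite{GRW}. The
count for $n=4$ suggests that triality permutes the six solutions. We do not
prove this here.

\medskip
Finally, let $2\mu+\gamma\neq0$, and let $K(x)$ be the solution (\ref{spin})
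divided by its last term. Then $K(1)=1$ and
$K'(1)=2(y-\bar y+w)/(2\mu+\gamma)$. The transfer matrix construction of
\cite{Skl}, in the form given in \cite[Section 3]{IO}, then yields the
integrable Hamiltonian
\begin{equation}
{\cal H}=\sum_{m=1}^{L-1}\Bigl(\sigma_m+\frac{\lambda\nu}{\nu+a}\,\kappa_m\Bigr)
-\frac{\lambda}{2\mu+\gamma}\,\bigl(y-q^2y^{-1}+w\bigr)
\end{equation}
on $W_\Lambda\otimes V^{\otimes L}$. Here $\sigma_m$ and $\kappa_m$ act on the
sites $m$ and $m+1$, and $y$ acts on $W_\Lambda$ and the first site.

\end{document}
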